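\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Van}{\mathcal{I}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\red}{\mathrm{red}}
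\newcommand{\fh}{[[\hbar]]}
\newcommand{\so}{\mathfrak{so}(3)}
\DeclareMathOperator{\hkr}{hkr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Constraint Hochschild Cohomology in All Degrees\\
and an Obstruction to Quantizing Coisotropic Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Deformation quantization replaces the pointwise product of functions on a Poisson manifold $(M,\pi)$ by a star product, and by Kontsevich's theorem this is always possible \cite{Kon03}. A system with constraints comes with more data: a coisotropic submanifold $C\subseteq M$, its characteristic distribution $D\subseteq TC$ and, in good cases, a smooth leaf space $M_\red=C/D$. One would like to choose the star product so that it descends to $M_\red$. Building on \cite{DEW22}, Dippell's thesis \cite{Dip23} turns this into a deformation problem and leaves two questions open. What is the cohomology controlling this problem? Does a solution always exist? We answer both.

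\paragraph{Constraint Hochschild Cohomology}
A \emph{constraint manifold} $\mathcal M=(M,C,D)$ consists of a manifold $M$, a closed submanifold $C$ and a simple distribution $D$ on $C$. Its functions form a triple
\[
\A=\Cinf(M),\qquad
\A_\N=\{f\in\A\mid f|_C\text{ is constant along }D\},\qquad
\Van=\{f\in\A\mid f|_C=0\},
\]
with $\A_\N/\Van\simeq\Cinf(M_\red)$. The multidifferential operators that respect this triple form a subcomplex of the Hochschild complex. We write $\HH^\bullet_\N$ for its cohomology, and $\HH^\bullet_0\subseteq\HH^\bullet_\N$ for the classes of cocycles that reduce to zero.

The final main theorem of \cite{Dip23} computes $\HH^2_\N$ when $\mathcal M$ is a flag of vector spaces. Besides the constraint bivector fields, it finds symmetric classes of arbitrarily high order. This computation of $\HH^2_\N$ was extended to all constraint manifolds in \cite{Dip25}. Higher degrees were known in the extreme cases $D=0$ and $C=M$ \cite{DESW24}, in which no such additional classes occur.

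Let $\nu=TM|_C/TC$ be the normal bundle, let $\Sym^+D=\bigoplus_{l\ge1}\Sym^lD$, and put
\[
E^j=\bigoplus_{m\ge1}\ \bigoplus_{\substack{l_0+\dots+l_m=j\\ l_0\ge0,\ l_1,\dots,l_m\ge1}}
\Lambda^{l_0}(TM|_C/D)\otimes(\Sym^+D\otimes\Lambda^{l_1}\nu)\otimes\dots\otimes(\Sym^+D\otimes\Lambda^{l_m}\nu).
\]
Denote the constraint multivector fields by $\X^\bullet_\N$ and those reducing to zero by $\X^\bullet_0$. Our first result holds without any restriction on $\mathcal M$ or on the degree (see Theorem~\ref{thm:HKR}).

\begin{maintheorem}[Constraint HKR Theorem]
For every constraint manifold and every $k\ge0$ there are compatible isomorphisms
\[
\HH^k_\N\simeq\X^k_\N\oplus\Gamma(E^{k-1})
\qquad\text{and}\qquad
\HH^k_0\simeq\X^k_0\oplus\Gamma(E^{k-1}).
\]
\end{maintheorem}

We give an explicit cocycle for each class. If $D\ne0$ and $C\ne M$, the second summand is non-zero for all $k\ge2$, even above the dimension of $M$.

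\paragraph{Constraint Star Products}
A star product is \emph{constraint} if $\A_\N\fh$ is a subalgebra containing $\Van\fh$ as a two-sided ideal. This looks much weaker than Lu's coisotropic creed \cite{Lu93}, which asks for $\Van\fh$ to be a one-sided ideal in all of $\A\fh$. In fact the creed is forced (see Theorem~\ref{thm:onesided}).

\begin{maintheorem}[One-sided ideals]
If the characteristic distribution of $C$ is nowhere zero, then $\Van\fh$ is a left ideal or a right ideal for every constraint star product.
\end{maintheorem}

A constraint star product therefore makes $\Cinf(C)\fh$ a module. We use this to show that quantization cannot always be made to commute with smooth coisotropic reduction (see Theorem~\ref{thm:counter}).

\begin{maintheorem}[Non-existence]
There is a Poisson manifold $(M,\pi)$ of dimension $13$ with a closed connected coisotropic submanifold $C$, whose characteristic distribution is simple, such that no star product on $(M,\pi)$ has a representation on $C$. In particular, $(M,\pi)$ has no constraint star product.
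\end{maintheorem}

The mechanism is the following. In a quantization of $\so^*$, the sphere on which the Casimir element equals $q$ has quantum radius $\sqrt{q+\hbar^2/4}$. We build a Poisson manifold whose leaves contain three such spheres, with classical radii in the ratio $1:2:3$. A homology relation in the leaves keeps the three quantum radii in arithmetic progression. A representation on $C$ makes the three Casimir elements vanish together. These two requirements contradict each other at order $\hbar^2$.

\subsubsection*{Structure of the Paper}
\begin{itemize}
\item Section~\ref{sec:coalg} computes the cohomology of the coalgebra that describes $\A_\N$ at a point of $C$.
\item Section~\ref{sec:HH} globalizes this computation and proves the constraint HKR Theorem.
\item Section~\ref{sec:star} proves the two results on star products. It uses only the definitions from Section~\ref{sec:HH}.
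\end{itemize}

\subsubsection*{Bibliographical Notes}
The constraint formalism is that of \cite{DEW22,Dip23}. The outlook of \cite{Dip23} predicts that the higher classes have potentials which differentiate along $D$ and, as often as they have arguments, in normal directions. Our potentials are of this kind, except that arguments differentiated along $TC/D$ must be allowed as well. The passage from cochains to a coalgebra complex follows \cite{DESW24,Dip25}. Exact sequences of restricted cochains were used in related settings in \cite{BGHHW05,ST12}. The counting argument of Section~\ref{sec:coalg} is Priddy's argument for PBW algebras \cite{Pri70}, which we carry out in our case.

For symplectic $M$ with smooth reduced space, star products compatible with reduction exist by work of Bordemann \cite{Bor05}. For Poisson manifolds, Cattaneo and Felder \cite{CF07} found an anomaly in the quantization of coisotropic submanifolds, and global obstructions were anticipated in \cite{BGHHW05}. Willwacher \cite{Wil07} showed that the anomaly can be non-zero when $C$ is the origin of $\R^n$. His result concerns Kontsevich products of formal Poisson structures that vanish at the origin to all orders in $\hbar$. He left open whether the anomaly can always be removed by some other choice of star product. The idea of coupling a Poisson structure to the Casimir function of $\so^*$ is his. The new ingredient here is the homology relation, which excludes every star product. Our $C$ is not a point, so his question for points remains open.

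\subsubsection*{Notation and Conventions}
\begin{itemize}
\item As in \cite{Dip23}, $M$ and $C$ are connected. The distribution $D$ is \emph{simple} if its leaves are the fibres of a surjective submersion $\pr\colon C\to M_\red$.
\item Functions and sections are complex-valued. Sections~\ref{sec:coalg} and~\ref{sec:HH} hold equally over $\R$.
\item Multidifferential operators have finite order. Accordingly, for a direct sum of infinitely many vector bundles, $\Gamma$ denotes the direct sum of the spaces of smooth sections.
\item $\Alt$ is the embedding of $\Lambda^k$ into the $k$-th tensor power by antisymmetrization, including the factor $1/k!$.
\end{itemize}

\section{Coalgebra Cohomology}\label{sec:coalg}

In this section $D$, $H$ and $\nu$ are finite-dimensional vector spaces, and $V=D\oplus H\oplus\nu$. We regard $\Sym V$ as the constant coefficient differential operators on $V$, with the shuffle coproduct $\Delta$ expressing the Leibniz rule. In linear coordinates $(x,y,z)$ on $D\oplus H\oplus\nu$, the polynomials whose restriction to $\{z=0\}$ is independent of $x$ form a subalgebra. Its annihilator is $\Sym^+D\otimes\Sym H$. Hence
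\[
B=\Sym V/(\Sym^+D\otimes\Sym H)
\]
is a coalgebra. Its cobar complex is the tensor algebra $\Omega(B)=\bigoplus_{k\ge0}B^{\otimes k}$, with the graded derivation $\delta$ determined by $\delta b=1\otimes b-\Delta b+b\otimes1$. The differential preserves the \emph{order}, by which we mean the total symmetric degree.

For $s\in\Sym D$ and $n\in\nu$ the element $sn\in B$ is a cocycle, because $\Sym^+D$ vanishes in $B$. The elements of $H$ are cocycles too. For $s\in\Sym^+D$ put
\[
c(s,n_1\wedge\dots\wedge n_l)=\frac1{l!}\sum_{\tau\in S_l}\operatorname{sign}(\tau)\,(sn_{\tau(1)})\otimes n_{\tau(2)}\otimes\dots\otimes n_{\tau(l)}.
\]
Define $E=\bigoplus_jE^j$ by the formula in the introduction, with $H\oplus\nu$ in place of $TM|_C/D$. We obtain a map $\Psi$ from $\Lambda(H\oplus\nu)\oplus E$ to the cocycles of $\Omega(B)$ by
\begin{equation}\label{eq:Psi}
\Psi\bigl(X\otimes(s_1\otimes\omega_1)\otimes\dots\otimes(s_m\otimes\omega_m)\bigr)
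=\Alt(X)\otimes c(s_1,\omega_1)\otimes\dots\otimes c(s_m,\omega_m).
\end{equation}
The case $m=0$ corresponds to the summand $\Lambda(H\oplus\nu)$.

\begin{proposition}[Cohomology of $B$]\label{prop:cobar}
The map $\Psi$ induces an isomorphism
\[
\Lambda^k(H\oplus\nu)\oplus E^k\simeq \mathrm{H}^k(\Omega(B))
\]
for every $k$. It preserves the order and is equivariant under $\mathrm{GL}(D)\times\mathrm{GL}(H)\times\mathrm{GL}(\nu)$.
\end{proposition}

\begin{proof}
The last sentence is clear from \eqref{eq:Psi}. By the usual normalization of Hochschild cochains we may replace $\Omega(B)$ by the tensor algebra of the part $B^+$ of positive order. We first count dimensions and then prove surjectivity.

\emph{Step 1: Words.} Choose a basis of $D$ and a basis $v_1,v_2,\dots$ of $H\oplus\nu$ in which a basis of $H$ comes first and a basis of $\nu$ comes last. Then $B^+$ has a basis of divided power monomials $d^{(\alpha)}v^{(\beta)}$ with $\beta\ne0$, subject to the condition that a vector of $\nu$ occurs whenever $\alpha\ne0$. On such a monomial, $-\delta$ is the sum of all its splittings into two basis monomials of $B^+$, each with coefficient $1$. Call $|\beta|$ the \emph{weight}. The differential preserves the total weight, and the subcomplex of fixed weight and order is finite-dimensional.

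A \emph{letter} is a monomial $(\alpha,j)=d^{(\alpha)}v_j$ of weight one. A word $(\alpha_1,j_1)\cdots(\alpha_n,j_n)$ has a \emph{product}, the monomial obtained by adding exponents. It also has a \emph{profile} $(|\alpha_1|,\dots,|\alpha_n|)$ and a \emph{height}
\[
(|\alpha_1|,\dots,|\alpha_n|,j_1,\dots,j_n).
\]
We compare profiles and heights lexicographically. Lowering the height of a subword, without changing its length, lowers the height of the word.

Among the words with a given product there is exactly one of maximal height, namely
\[
(\alpha,j_1)(0,j_2)\cdots(0,j_n),\qquad j_1\ge\dots\ge j_n.
\]
Here $(\alpha,j_1)$ is a letter because the basis of $\nu$ comes last. We call this word \emph{normal}. We call the gap between consecutive letters $(\alpha,j)(\alpha',j')$ \emph{normal} if $\alpha'=0$ and $j\ge j'$. A word is normal exactly if all its gaps are.

\emph{Step 2: Dimensions.} In a tensor product of basis monomials, replace each factor by its normal word. This identifies the tensor with a word together with a set of cuts. The possible sets of cuts are the sets of gaps that contain every non-normal gap. Splitting a monomial either cuts its normal word at a gap or produces a word of lower height.

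Filter by height. The associated graded complex is a direct sum over words, and its differential inserts one more cut, with alternating signs. The summand of a word is thus, up to a shift, a tensor product of acyclic two-term complexes, one for each normal gap. It is acyclic unless the word has no normal gap. In that case we call the word \emph{critical}, and its summand is one-dimensional and sits in degree equal to the weight.

It follows that the cohomology of weight $n$ is concentrated in degree $n$. In each order, its dimension is the number of critical words of length $n$.

Break a critical word in front of each letter with $\alpha\ne0$. This leaves an initial block, possibly empty, of letters $(0,j)$ with strictly increasing $j$. It is followed by blocks
\[
(\alpha,j_1)(0,j_2)\cdots(0,j_l),\qquad\alpha\ne0,\quad j_1<\dots<j_l.
\]
In these blocks $v_{j_1}\in\nu$, and hence all $v_{j_i}\in\nu$. Conversely, every such sequence of blocks is critical. So the critical words correspond to a basis of $\Lambda(H\oplus\nu)\oplus E$. The source and the target of the induced map therefore have the same finite dimension in each degree and order.

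\emph{Step 3: Surjectivity.} By Step 2 the cohomology is spanned by tensor products of letters. Let $y,y'\in H$ and $n,n'\in\nu$, and let $s\in\Sym D$ be homogeneous. Applying $\delta$ to $yy'$, $sny$ and $snn'$ gives, modulo coboundaries,
\begin{gather*}
y\otimes y'+y'\otimes y\equiv0,\qquad (sn)\otimes y+y\otimes(sn)\equiv0,\\
(sn)\otimes n'+(sn')\otimes n\equiv-\sum\bigl((s'n)\otimes(s''n')+(s'n')\otimes(s''n)\bigr).
\end{gather*}
The sum runs over the terms $s'\otimes s''$ of $\Delta s$ with $s''\in\Sym^+D$. Since letters are cocycles, these relations may be used inside any tensor product of letters.

We first move all letters from $H$ to the front, and then break the word in front of each letter with $\alpha\ne0$. The relations show that its class is alternating in the vectors $v_j$ of each block. This holds up to words of smaller profile, which again have their letters from $H$ in front. Up to such words, the class therefore equals that of its blockwise antisymmetrization, which is in the image of $\Psi$. Induction on the profile gives surjectivity, and Step 2 gives bijectivity.
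\end{proof}

\section{Constraint Hochschild Cohomology}\label{sec:HH}

Let $\mathcal M=(M,C,D)$ be a constraint manifold. We recall the complexes to be compared, describe cochains along $C$ by their symbols, and then apply Proposition~\ref{prop:cobar} in each fibre.

\begin{definition}[Constraint Hochschild complex \cite{Dip23}]
Let $\HC^k_\T$ be the space of multidifferential operators $\A^{\otimes k}\to\A$, with the Hochschild differential $\delta$.
\begin{enumerate}
\item The subcomplex $\HC^\bullet_\N$ consists of those $\phi$ that map arguments from $\A_\N$ to $\A_\N$, and map them to $\Van$ if one of them lies in $\Van$.
\item The subcomplex $\HC^\bullet_0$ consists of those $\phi$ that map arguments from $\A_\N$ to $\Van$.
\end{enumerate}
The cohomologies of $\HC^\bullet_\T$ and $\HC^\bullet_\N$ are $\HH^\bullet_\T$ and $\HH^\bullet_\N$. The image of $\mathrm H^\bullet(\HC_0)$ in $\HH^\bullet_\N$ is $\HH^\bullet_0$.
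\end{definition}

For a multivector field $X\in\X^k(M)$ let $\overline X$ be the induced section of $\Lambda^k(TM|_C/D)$. We write $X\in\X^k_\N$ if $\overline X$ is the pullback of some $X_\red\in\X^k(M_\red)$ under $TC/D\simeq\pr^*TM_\red$. We write $X\in\X^k_0$ if $\overline X=0$. These are the constraint multivector fields that \cite{Dip23} builds from the strong tensor product. Sections over $C$ extend to $M$, so there is an exact sequence
\begin{equation}\label{eq:Xseq}
0\to\X^\bullet_0\to\X^\bullet_\N\to\X^\bullet(M_\red)\to0.
\end{equation}

We use the classical HKR Theorem in its differentiable form, see e.g.\ \cite{Kon03,DESW24}: on every manifold, the map $\hkr(X)(f_1,\dots,f_k)=\frac1{k!}X(\mathrm df_1,\dots,\mathrm df_k)$ induces an isomorphism from the multivector fields onto the differential Hochschild cohomology. The differentials of functions in $\A_\N$ annihilate $D$. Hence $\hkr$ maps $\X_\N$ to $\HC_\N$ and $\X_0$ to $\HC_0$.

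\subsection{Symbols along the Submanifold}

Choose splittings $TC=D\oplus H$ and $TM|_C=D\oplus H\oplus\nu$. The constructions of Section~\ref{sec:coalg} then yield bundles $B$, $\Omega(B)$ and $E$ over $C$.

\begin{lemma}[Adapted charts]\label{lem:charts}
There are germs of charts $\xi_p\colon(M,p)\to(T_pM,0)$, depending smoothly on $p\in C$, such that $T_p\xi_p=\mathrm{id}$, $\xi_p(C)\subseteq T_pC$ and $T\xi_p(D)\subseteq D_p$.
\end{lemma}

\begin{proof}
Let $u=(x,y,z)$ be a chart in which $C=\{z=0\}$ and $D$ is spanned by the $\partial/\partial x^j$. For $p\in C$ in its domain take
\[
\xi_p(m)=\sum_j\bigl(u^j(m)-u^j(p)\bigr)\frac{\partial}{\partial u^j}\Big|_p.
\]
For fixed $p$, the required properties are preserved under convex combinations. We can therefore glue with a partition of unity in the variable $p$.
\end{proof}

For $\phi\in\HC^k_\T$ and $p\in C$, the number $\phi(f_1,\dots,f_k)(p)$ is the pairing of a unique element of $(\Sym T_pM)^{\otimes k}$ with the Taylor series of the functions $f_j\circ\xi_p^{-1}$ at $0$. We denote the class of this element in $B_p^{\otimes k}$ by $r(\phi)(p)$.

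\begin{proposition}[Restriction and reduction of cochains]\label{prop:sequences}
There are exact sequences of complexes
\begin{gather}
0\to\HC^\bullet_0\to\HC^\bullet_\T\xrightarrow{\ r\ }\Gamma(\Omega^\bullet(B))\to0,\label{eq:seq1}\\
0\to\HC^\bullet_0\to\HC^\bullet_\N\xrightarrow{\ \red\ }\HC^\bullet(M_\red)\to0.\label{eq:seq2}
\end{gather}
Moreover, $r(\hkr X)=\Alt(\overline X)$ for all $X$, and $(\hkr X)_\red=\hkr(X_\red)$ for $X\in\X_\N$.
\end{proposition}

\begin{proof}
By the Leibniz rule, $r$ intertwines the differentials. The operators of order at most $l$ in each argument are the sections of a vector bundle over $M$. The charts $\xi_p$ identify its restriction to $C$ with $(\Sym^{\le l}TM|_C)^{\otimes k}$. Since $C$ is closed, sections extend, and so $r$ is surjective.

To find the kernel, fix $p$ and use the coordinates $(x,y,z)\in D_p\oplus H_p\oplus\nu_p$ given by $\xi_p$. By Lemma~\ref{lem:charts}, near $p$ we have $C=\{z=0\}$, and $D$ is spanned by the $x$-directions. Hence the Taylor series of a function in $\A_\N$ contains no monomial $x^\alpha y^\beta$ with $\alpha\ne0$.

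Conversely, every polynomial $g$ without such monomials is the germ of a function in $\A_\N$. Indeed, $g|_C$ is the pullback of a germ on $M_\red$. Extend that germ to $M_\red$, pull it back to $C$ and extend the result to $M$. This gives a function in $\A_\N$ whose difference from $g$ is a germ vanishing on $C$. After multiplication by a cut-off function, this difference lies in $\Van$.

The annihilator of $\A_\N$ in $\Sym T_pM$ is therefore exactly $\Sym^+D_p\otimes\Sym H_p$. Consequently $r(\phi)=0$ if and only if $\phi$ maps arguments from $\A_\N$ to $\Van$. This proves \eqref{eq:seq1}.

Each $\phi\in\HC_\N$ induces a cochain $\phi_\red$ on $\A_\N/\Van\simeq\Cinf(M_\red)$. It is multidifferential by Grothendieck's commutator criterion, and it vanishes exactly for $\phi\in\HC_0$. Given $\psi\in\HC^k(M_\red)$, the functionals
\[
(f_1,\dots,f_k)\mapsto\psi\bigl((f_1)_\red,\dots,(f_k)_\red\bigr)(\pr(p)),\qquad f_j\in\A_\N,
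\]
form a smooth section of $(\Sym H)^{\otimes k}\subseteq B^{\otimes k}$. Any preimage under $r$ lies in $\HC_\N$ and reduces to $\psi$. This proves \eqref{eq:seq2}. The formulas for $\hkr$ follow from the definitions and $T_p\xi_p=\mathrm{id}$.
\end{proof}

\subsection{The Constraint HKR Theorem}

For $e\in\Gamma(E^{k-1})$ choose $\phi_e\in\HC^{k-1}_\T$ with $r(\phi_e)=\Psi(e)$. Since $\Psi(e)$ is closed, \eqref{eq:seq1} gives $\delta\phi_e\in\HC^k_0$. Another choice changes $\phi_e$ by an element of $\HC_0$, so it does not change the class of $\delta\phi_e$.

\begin{theorem}[Constraint HKR Theorem]\label{thm:HKR}
Let $\mathcal M$ be a constraint manifold and $k\ge0$. The map
\[
\mathcal U\colon\X^k_\N\oplus\Gamma(E^{k-1})\to\HH^k_\N,\qquad
\mathcal U(X,e)=[\hkr(X)+\delta\phi_e],
\]
is an isomorphism of $\A_\N$-modules, and it maps $\X^k_0\oplus\Gamma(E^{k-1})$ onto $\HH^k_0$. The canonical map $\HH^k_\N\to\HH^k_\T\simeq\X^k(M)$ sends $\mathcal U(X,e)$ to $X$.
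\end{theorem}

\begin{proof}
Linearity holds because $\delta$ and $r$ are $\A$-linear, and the last statement is immediate.

In each order, $\Omega(B)$ is a complex of finite rank vector bundles whose differentials have constant rank. Taking sections therefore commutes with cohomology, and Proposition~\ref{prop:cobar} gives
\[
\mathrm H^k\bigl(\Gamma(\Omega(B))\bigr)\simeq\Gamma\bigl(\Lambda^k(TM|_C/D)\bigr)\oplus\Gamma(E^k).
\]
Under this isomorphism and the classical HKR isomorphism, $r$ induces the map $X\mapsto(\overline X,0)$. Its kernel is $\X^k_0$ and its cokernel is $\Gamma(E^k)$. The long exact sequence of \eqref{eq:seq1} thus yields
\[
0\to\Gamma(E^{k-1})\to\mathrm H^k(\HC_0)\to\X^k_0\to0.
\]
The first map is the connecting map $e\mapsto[\delta\phi_e]$, and $\hkr$ splits the second. Hence the formula for $\mathcal U$ defines an isomorphism $\X^k_0\oplus\Gamma(E^{k-1})\simeq\mathrm H^k(\HC_0)$.

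By \eqref{eq:Xseq}, the identity $(\hkr X)_\red=\hkr(X_\red)$ and the classical HKR Theorem on $M_\red$, the map $\HH^\bullet_\N\to\HH^\bullet(M_\red)$ is surjective in all degrees. The long exact sequence of \eqref{eq:seq2} therefore breaks into short exact sequences
\begin{equation}\label{eq:HHseq}
0\to\mathrm H^k(\HC_0)\to\HH^k_\N\to\HH^k(M_\red)\to0.
\end{equation}
In particular $\mathrm H^k(\HC_0)=\HH^k_0$. Now $\mathcal U$ maps the exact sequence
\[
0\to\X^k_0\oplus\Gamma(E^{k-1})\to\X^k_\N\oplus\Gamma(E^{k-1})\to\X^k(M_\red)\to0
\]
to \eqref{eq:HHseq}, and it is an isomorphism on both outer terms. The five lemma finishes the proof.
\end{proof}

\begin{example}[Low degrees]
We have $E^0=0$ and $E^1=\Sym^+D\otimes\nu$, which recovers the results of \cite{Dip23,Dip25} in degree two. Obstructions to extending deformations lie in $\HH^3_\N\simeq\X^3_\N\oplus\Gamma(E^2)$, where
\[
E^2=\bigl((TM|_C/D)\otimes\Sym^+D\otimes\nu\bigr)\oplus\bigl(\Sym^+D\otimes\Lambda^2\nu\bigr)\oplus\bigl(\Sym^+D\otimes\nu\bigr)^{\otimes2}.
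\]
In general $E^j$ contains $(\Sym^+D\otimes\nu)^{\otimes j}$ for $j\ge1$. So for any $k\ge2$ the map $\HH^k_\N\to\HH^k_\T$ is injective if and only if $D=0$ or $C=M$.
\end{example}

\subsubsection*{Reduction}

For general constraint algebras, the reduced Hochschild cohomology is only known to inject into the Hochschild cohomology of the reduced algebra \cite[Sec.~3.3]{Dip23}. In our situation \eqref{eq:HHseq} gives more.

\begin{corollary}[Hochschild cohomology vs.\ reduction]
For every constraint manifold, $\HH^\bullet_\N/\HH^\bullet_0\simeq\HH^\bullet(M_\red)$, and $\mathcal U$ reduces to the classical HKR isomorphism of $M_\red$.
\end{corollary}

\section{Constraint Star Products}\label{sec:star}

We now turn to the existence problem. A \emph{star product} on $(M,\pi)$ is an associative product $\star=\sum_{n\ge0}\hbar^nC_n$ on $\A\fh$ with bidifferential operators $C_n$ and unit $1$, such that
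\[
C_0(f,g)=fg\qquad\text{and}\qquad[f,g]_\star=\I\hbar\{f,g\}+O(\hbar^2).
\]
It is \emph{constraint} if all $C_n$ lie in $\HC^2_\N$.

A \emph{representation} of $\star$ on a closed submanifold $C$ is a $\CC\fh$-bilinear unital left module structure $(f,\psi)\mapsto\rho(f)\psi$ on $\Cinf(C)\fh$. We require $\rho(f)\psi=f|_C\,\psi+O(\hbar)$, with coefficients that are differential in $f$ and $\psi$. Star products and representations restrict to open subsets of $M$.

\subsection{One-Sided Ideals}

Let $C$ be coisotropic. For $g\in\Van$ we write $X_g=\{g,\cdot\,\}|_C$. These vector fields span the characteristic distribution, and $X_{hg}=h|_C\,X_g$ for $h\in\A$.

\begin{theorem}[One-sided ideals]\label{thm:onesided}
Let $C$ be a closed connected coisotropic submanifold whose characteristic distribution is non-zero at every point. If $\star$ is a star product with $\Van\star\Van\subseteq\Van\fh$, then $\Van\fh$ is a left ideal or a right ideal. This applies in particular to every constraint star product.
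\end{theorem}

\begin{proof}
Let $g\in\Van$. By assumption, $(g\star f)|_C$ and $(f\star g)|_C$ depend only on $f|_C$. We write
\[
(g\star f)|_C=\alpha_g(f|_C),\qquad(f\star g)|_C=\beta_g(f|_C),
\]
where $\alpha_g=\sum_{n\ge1}\hbar^n\alpha^n_g$ and $\beta_g=\sum_{n\ge1}\hbar^n\beta^n_g$ are series of differential operators on $C$ that annihilate constants. We must show that all $\alpha_g$ vanish or all $\beta_g$ vanish.

The commutator condition, and associativity for the triple $(g,f,g')$, give
\begin{equation}\label{eq:commute}
\alpha^1_g-\beta^1_g=\I X_g,\qquad[\alpha_g,\beta_{g'}]=0\qquad(g,g'\in\Van).
\end{equation}
Associativity for $(f,h,g)$ at order $\hbar$ gives
\begin{equation}\label{eq:hg}
\beta^1_{hg}=\beta^1_g\circ h-\beta^1_g(h)\qquad(h\in\A).
\end{equation}
On the right, functions are restricted to $C$ and act by multiplication.

\emph{First order.} Suppose that $\alpha^1_g$ and $\beta^1_{g'}$ both have a non-zero coefficient at some point. On a suitable non-empty open subset of $C$ they then have constant orders and principal symbols $a$ and $b$ that are non-zero polynomials at each point. Both orders are positive, because the operators annihilate constants. By \eqref{eq:hg}, the symbol of $\beta^1_{hg'}$ in the order of $b$ is $hb$.

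By \eqref{eq:commute} at order $\hbar^2$, the canonical Poisson bracket on $T^*C$ satisfies $\{a,hb\}=0$ for all $h$. Hence $b\,\{a,h\}=0$. Taking coordinate functions for $h$ shows that $b$ annihilates all fibre derivatives of $a$. Euler's identity gives $ab=0$, a contradiction.

So the open set where some $\alpha^1_g$ is non-zero is disjoint from the open set where some $\beta^1_g$ is non-zero. By the first equation in \eqref{eq:commute} the two sets cover $C$. Since $C$ is connected, one of them is empty. By symmetry we may assume that $\beta^1_g=0$ and $\alpha^1_g=\I X_g$ for all $g\in\Van$.

\emph{Higher orders.} Suppose that $\beta^m_{g'}=0$ for all $m<n$ and all $g'$, and let $\beta=\beta^n_{g'}$. At order $\hbar^{n+1}$, \eqref{eq:commute} says that $\beta$ commutes with every $X_g$. It then also commutes with $hX_g=X_{hg}$, so $[\beta,h]\circ X_g=0$. Near any point some $X_g$ is non-zero, and such a vector field is surjective on germs of functions. Thus $[\beta,h]=0$ for all $h$, and $\beta$ is multiplication by $\beta(1)=0$. By induction all $\beta_g$ vanish.
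\end{proof}

\begin{remark}
The first order argument uses associativity only up to order $\hbar^2$. For a constraint Poisson structure as in the theorem, it shows that the antisymmetric cochain $C_1=\I\hkr(\pi)$ has no constraint extension to second order. So the Gerstenhaber bracket $[\hkr(\pi),\hkr(\pi)]$ is non-zero in $\HH^3_\N$, although the Schouten bracket of $\pi$ with itself vanishes. Unlike its classical counterpart, the constraint HKR map does not preserve brackets in cohomology.
\end{remark}

\subsection{Quantum Casimir Elements}

We collect the tools for the counterexample. The following three results are used without proof.

\begin{itemize}
\item[(W)] \emph{Whitehead lemma} (see e.g.\ \cite{GW92}). If a compact connected semisimple Lie group $K$ acts smoothly on a manifold $Y$, then $\mathrm H^1(\mathfrak k,\Cinf(Y))=\mathrm H^2(\mathfrak k,\Cinf(Y))=0$.
\item[(C)] \emph{Classification} \cite{Fed96,NT95,BCG97}. A star product on a symplectic manifold $(Y,\omega)$ has a characteristic class $\theta(\star)\in[\omega]/(2\pi\hbar)+\mathrm H^2(Y,\CC)\fh$. This class determines $\star$ up to equivalence and is natural under open symplectic embeddings. Every value is attained by a Fedosov star product. The class of a tensor product of Fedosov star products is the sum of the classes of the factors.
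\item[(I)] \emph{Algebraic index theorem} \cite{Fed96,NT95}. If $Y$ is compact and symplectic, there is a $\CC\fh$-linear trace $\Tr$ with values in $\CC((\hbar))$ such that
\[
\Tr(\tr e)=\int_Y\operatorname{ch}(\operatorname{im}e_0)\,\mathrm e^{\theta(\star)}\hat A(Y)
\]
for every idempotent matrix $e=e_0+O(\hbar)$ over $(\Cinf(Y)\fh,\star)$. Here $\tr$ is the matrix trace.
\end{itemize}

The next lemma is standard, see \cite{Xu98} for quantum momentum maps. We identify $\so^*$ with $\R^3$, so that $\{x_j,x_l\}=\sum_m\varepsilon_{jlm}x_m$.

\begin{lemma}[Quantum momentum maps]\label{lem:qmm}
Let $K=\mathrm{SO}(3)$ or $\mathrm{SO}(3)\times\mathrm{SO}(3)$ act on a Poisson manifold $Y$ with equivariant momentum map $J$, and let $\star$ be a star product on $Y$.
\begin{enumerate}
\item There is a linear map $a\mapsto\hat J_a=J_a+O(\hbar)$ on $\mathfrak k$ with $[\hat J_a,\hat J_b]_\star=\I\hbar\hat J_{[a,b]}$.
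\item Suppose that the differentials of the $J_a$ and of the invariant functions span $T^*Y$. Then the Casimir element $\hat Q=\sum_{j=1}^3\hat J_j\star\hat J_j$ of each factor $\so$ is central and independent of the choice of $\hat J$.
\item Let $\rho$ be a representation of $\star$ on a closed invariant submanifold on which $J$ vanishes. For any $\hat J$ as in the first part there is a vector $\psi$, with nowhere vanishing zeroth order, such that $\rho(\hat J_a)\psi=0$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the relation in the first part holds up to an error $\I\hbar^{n+1}c(a,b)+O(\hbar^{n+2})$ with $n\ge1$. By the Jacobi identity $c$ is a $2$-cocycle. By (W) it has a primitive $\gamma$, and $\hat J-\hbar^n\gamma$ satisfies the relation to one more order. This proves the first part. The same recursion with $\mathrm H^1=0$ shows that every invariant function $g$ has a lift $\hat g=g+O(\hbar)$ commuting with all $\hat J_a$.

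The element $\hat Q$ commutes with all $\hat J_a$ and all $\hat g$. If $[\hat Q,\cdot\,]_\star$ were non-zero, its lowest order term would be a non-zero vector field annihilating the $J_a$ and the invariant functions. This is impossible under the spanning assumption, so $\hat Q$ is central.

If two choices of $\hat J$ first differ at order $\hbar^n$, their difference at that order is a $1$-cocycle. By (W) it has the form $a\mapsto\{J_a,h\}$. The automorphism $\exp(\I\hbar^{n-1}[h,\cdot\,]_\star)$ then makes the two choices agree to one more order, and it fixes central elements. So the Casimir elements agree to all orders.

For the third part, the operators $R_a=\rho(\hat J_a)/(\I\hbar)$ form a representation of $\mathfrak k$. For $h\in\Cinf(Y)$ we have $[R_a,\rho(h)]=\{J_a,h\}+O(\hbar)$ on the submanifold. Hence $R_a=X_a+\varphi_a+O(\hbar)$, where $X_a=\{J_a,\cdot\,\}$ generates the action on the submanifold and $\varphi_a$ is a function. The bracket relations say that $\varphi$ is a $1$-cocycle, so $\varphi_a=X_ah_0$ by (W). After conjugation by $\mathrm e^{h_0}$ we may assume $\varphi=0$.

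Start with $\psi=1$. If $R_a\psi=\hbar^n\chi_a+O(\hbar^{n+1})$ with $n\ge1$, then $\chi$ is a $1$-cocycle. So $\chi_a=X_ah_n$, and we replace $\psi$ by $\psi-\hbar^nh_n$. The limit of this recursion is the required vector.
\end{proof}

\begin{lemma}[Functional calculus]\label{lem:calculus}
Let $\hat F=f+O(\hbar)$ be central for a star product on $Y$, with $f$ real. There is a $\CC\fh$-algebra homomorphism $G\mapsto G(\hat F)$ from $\Cinf(\R)\fh$ to the centre. It extends the polynomial calculus, commutes with restriction to open subsets and satisfies $G(\hat F)=G\circ f+O(\hbar)$.
\end{lemma}

\begin{proof}
Solving the differential equation of the star exponential order by order gives $\exp_\star(\tau\hat F)=\mathrm e^{\tau f}\sum_n\hbar^np_n(\tau)$. Here the $p_n$ are polynomials in $\tau$ with coefficients in $\Cinf(Y)$, and $p_0=1$. For $G=G(u)$ define
\[
G(\hat F)=\sum_n\hbar^n\bigl(p_n(\partial_u)G\bigr)\big|_{u=f}.
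\]
Differentiating in $\tau$ shows that this is the usual value when $G$ is a polynomial. At a fixed point $y$ and a fixed order in $\hbar$, multiplicativity and centrality involve only finite jets at $f(y)$ of the functions concerned. They therefore follow from the polynomial case.
\end{proof}

Let $\sigma$ be the symplectic form of the unit sphere $S^2\subseteq\so^*$. The coadjoint orbit of radius $\lambda$ is $(S^2,\lambda\sigma)$, and we orient $S^2$ so that $\int\sigma=4\pi$. The following is the familiar shift of the Casimir element on the quantized sphere.

\begin{lemma}[Quantum radius]\label{lem:radius}
Let $N$ be a contractible symplectic manifold, let $\lambda>0$, and let $\star$ be a star product on $(S^2,\lambda\sigma)\times N$. Suppose that a quantum momentum map for the rotations of $S^2$ has Casimir element $q\in\lambda^2+\hbar\CC\fh$. Then
\[
\int_{S^2}\theta(\star)=\frac2\hbar\sqrt{q+\hbar^2/4},
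\]
where the square root has leading term $\lambda$.
\end{lemma}

\begin{proof}
By (C), $\star$ is equivalent to a tensor product of Fedosov star products on $S^2$ and on $N$. The first factor has the same period $p=\int_{S^2}\theta(\star)$, and it has a quantum momentum map $\hat J$. By the second part of Lemma~\ref{lem:qmm}, the Casimir element of $\hat J$ is $q$. So we may assume that $N$ is a point.

Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices and $\kappa=\sum_j\tau_j\hat J_j$. The commutation relations give $\kappa\star\kappa=q-\hbar\kappa$. With $\ell=\sqrt{q+\hbar^2/4}$, the matrix
\[
e=\frac12\Bigl(1+\frac{\kappa+\hbar/2}{\ell}\Bigr)
\]
is therefore idempotent, and $\tr e=1+\hbar/(2\ell)$. Its classical limit projects onto a Hopf line bundle, which has degree $\pm1$. By (I) we have $\Tr(1)=p$ and $\Tr(\tr e)=p\pm1$. Hence $p=\pm2\ell/\hbar$. The leading term of $p$ is $2\lambda/\hbar$, which fixes the sign.
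\end{proof}

\subsection{A Coisotropic Submanifold That Cannot Be Quantized}

We construct the example in three stages.

\paragraph{Three Spheres}
Equip $\Sigma=S^2\times S^2\times S^2$ with the form $\omega_\Sigma=2\sigma_1+2\sigma_2+\sigma_3$. Fix $y_0\in S^2$ and consider the embeddings
\[
\gamma_1(y)=(y,-y,y),\qquad\gamma_2(y)=(y,y_0,y_0),\qquad\gamma_3(y)=(y,y,-y).
\]
The antipodal map pulls $\sigma$ back to $-\sigma$. Hence $\gamma_k^*\omega_\Sigma=k\sigma$ for $k=1,2,3$, and
\begin{equation}\label{eq:homology}
[\gamma_1]+[\gamma_3]=2[\gamma_2]\qquad\text{in }\mathrm H_2(\Sigma).
\end{equation}
The class $c_1(T\Sigma)$ takes the value $2$ on each $[\gamma_k]$. So the symplectic normal bundles have degree zero and are trivial. By the symplectic neighbourhood theorem, for some $\varepsilon>0$ there are open symplectic embeddings
\[
\varphi_k\colon(S^2\times B_\varepsilon,\ k\sigma+\omega_0)\to(\Sigma,\omega_\Sigma),\qquad\varphi_k(\cdot,0)=\gamma_k.
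\]
Here $B_\varepsilon$ is the open ball of radius $\varepsilon$ in the standard symplectic space $(\R^4,\omega_0)$.

\paragraph{Gluing}
Let $Z=\R^2$ have coordinates $(s,t)$ and Poisson structure $\pi_Z=\chi(s)\,\partial_s\wedge\partial_t$. Here $\chi$ is smooth, zero for $s\le0$ and positive for $s>0$. Let $I_k=(k-\frac13,k+\frac13)$, and choose a smooth positive function $a(t)$ that equals $k$ on $I_k$. Put
\[
U_k=\{(x,b)\in\so^*\times\R^4\mid|b|^2<\varepsilon^2|x|/k\}.
\]
The first piece is the open subset
\[
P_1=\{s<0\}\ \cup\ \bigcup_{k=1}^3\{t\in I_k,\ s<1\}\ \cup\ \bigcup_{k=1}^3\{t\in I_k,\ (x,b)\in U_k\}
\]
of the product Poisson manifold $\so^*\times\R^4\times Z$. The function $f=|x|^2/a(t)^2$ is a Casimir function on $P_1$, because $a$ is locally constant on $P_1$ wherever $\pi_Z\ne0$.

The second piece is
\[
P_2=\Sigma\times(0,\infty)\times\{(s,t)\in Z\mid s>1\},
\]
with Poisson structure $\lambda^{-1}\pi_\Sigma+\pi_Z$ and Casimir function $f=\lambda^2$. Here $\lambda$ is the coordinate on $(0,\infty)$.

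The part of $P_1$ with $s>1$ is the disjoint union of the three sets $U_k\times(1,\infty)\times I_k$. We map it to $P_2$ by
\[
(x,b,s,t)\mapsto\Bigl(\varphi_k\bigl(x/|x|,\,b/\sqrt\lambda\bigr),\ \lambda,\ s,\ t\Bigr),\qquad\lambda=|x|/k.
\]
This is an open embedding that preserves $f$. For fixed $\lambda$ it pulls $\lambda\omega_\Sigma$ back to $|x|\sigma+\omega_0$, so it is a Poisson map.

Gluing along it gives a connected Poisson manifold $(P,\pi_P)$ of dimension $9$ with a Casimir function $f\ge0$. The glued space is Hausdorff: points of $P_1\setminus P_2$ have $s\le1$, while points of $P_2$ have $s>1$. The zero set of $f$ is the closed Poisson submanifold $P_0=\{x=0\}\subseteq P_1$. It is connected, because its three strips are joined through the region $s<0$.

\paragraph{The Coisotropic Submanifold}
Let $\pi'$ and $\pi''$ be the Poisson structures of two further copies of $(S^2,\sigma)$, with points $y'$ and $y''$. Define
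\begin{equation}\label{eq:example}
M=P\times S^2\times S^2,\qquad\pi=\pi_P+\frac{\pi'}{\sqrt{1+f}}+\pi'',\qquad C=P_0\times\{y'+y''=0\}.
\end{equation}
Since $f$ is a Casimir function of $\pi_P$, the bivector $\pi$ is Poisson. Along $C$ it equals $\pi_P+\pi'+\pi''$, and the antidiagonal is Lagrangian in $S^2\times S^2$. So $C$ is closed, connected and coisotropic. Its characteristic leaves are the fibres of the projection $C\simeq P_0\times S^2\to P_0$. The characteristic distribution is therefore simple of rank $2$, and $M_\red=P_0$.

\begin{theorem}[Non-existence]\label{thm:counter}
Let $(M,\pi)$ and $C$ be as in \eqref{eq:example}. No star product on $(M,\pi)$ has a representation on $C$. Consequently there is no constraint star product on $(M,\pi)$.
\end{theorem}

\begin{proof}
Suppose that $\star$ is a star product with a representation $\rho$ on $C$.

\emph{Step 1: A central lift of $f$ that acts by zero.} The rotations of the last two factors of $M$ have the momentum maps $J'=\sqrt{1+f}\,y'$ and $J''=y''$. Lemma~\ref{lem:qmm}, applied to $\mathrm{SO}(3)\times\mathrm{SO}(3)$, gives mutually commuting quantum momentum maps $\hat J'$ and $\hat J''$ with central Casimir elements $\hat Q'$ and $\hat Q''$. Thus
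\[
\hat F=\hat Q'-\hat Q''=f+O(\hbar)
\]
is central.

The momentum map $J'+J''$ of the diagonal action vanishes on $C$. By the third part of Lemma~\ref{lem:qmm} there is a vector $\psi$, with nowhere vanishing zeroth order, such that $\rho(\hat J'_j)\psi=-\rho(\hat J''_j)\psi$. Since $\hat J'$ and $\hat J''$ commute, we get $\rho(\hat Q')\psi=\rho(\hat Q'')\psi$. The vector $\psi$ generates the module, and $\hat F$ is central. Hence
\begin{equation}\label{eq:Fzero}
\rho(\hat F)=0.
\end{equation}

\emph{Step 2: The three Casimir elements.} For $k=1,2,3$ let
\[
M_k=\{s>0,\ t\in I_k\}\subseteq P_1\times S^2\times S^2.
\]
On this open subset of $M$ the rotations of $x$ have the momentum map $x$. Lemma~\ref{lem:qmm} gives a quantum momentum map on $M_k$ with a central Casimir element $\hat Q_k=k^2f+O(\hbar)$.

The level sets of $|x|$ in $M_k$ are connected and are the symplectic leaves. A Casimir function on $M_k$ therefore depends only on $|x|$. Its restriction to a line through $x=0$ is smooth and even, so by Whitney's theorem \cite{Whi43} it is a smooth function of $f$.

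The zeroth order of a central element is a Casimir function, say $G\circ f$. Subtracting $G(\hat F)$ from Lemma~\ref{lem:calculus} and dividing by $\hbar$ gives another central element. By iteration,
\[
\hat Q_k=G_k(\hat F)\qquad\text{with}\qquad G_k\in k^2u+\hbar\,\Cinf(\R)\fh,
\]
where $u$ is the coordinate on $\R$.

Write $G_k(u)=G_k(0)+uH_k(u)$. By \eqref{eq:Fzero}, $\hat Q_k$ acts on $C\cap M_k$ as the scalar $G_k(0)$. On the other hand, $x$ vanishes on $C\cap M_k$. So by Lemma~\ref{lem:qmm} the element $\hat Q_k$ annihilates a vector with nowhere vanishing zeroth order. Hence $G_k(0)=0$, that is,
\begin{equation}\label{eq:GH}
G_k(u)=uH_k(u),\qquad H_k\in k^2+\hbar\,\Cinf(\R)\fh.
\end{equation}

\emph{Step 3: Restriction to a leaf.} Using $f$ as a coordinate, write $P_2\times S^2\times S^2=L\times(0,\infty)$, where
\[
L=\Sigma\times\{s>1\}\times S^2\times S^2.
\]
Fix a real number $u>0$. The level $f=u$ is a copy of $L$ and is a symplectic leaf of this open set.

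Every function $g$ on $L\times(0,\infty)$ can be written uniquely as $g=g|_{f=u}+(f-u)h$, where the first term is regarded as a function pulled back from $L$. Applying this order by order, every formal series $g$ has a unique decomposition
\[
g=\mathrm{res}(g)+(\hat F-u)\star h,\qquad\mathrm{res}(g)\in\Cinf(L)\fh.
\]
The coefficients of $\mathrm{res}$ are differential operators followed by restriction to $f=u$. This is the deformed restriction map of \cite{BHW00} in codimension one.

Since $\hat F-u$ is central, the kernel of $\mathrm{res}$ is a two-sided ideal. The quotient is a star product $\star_u$ on the symplectic manifold $L$. Being differential, $\mathrm{res}$ defines an algebra homomorphism on every open subset of $L\times(0,\infty)$. It sends $G(\hat F)$ to the scalar $G(u)$, because $G(\hat F)-G(u)$ is a multiple of $\hat F-u$.

The intersection of $M_k$ with this leaf is a symplectic product of $(S^2,k\sqrt u\,\sigma)$ with another manifold. Its sphere factor is homologous to $\gamma_k$ in $L$. The map $\mathrm{res}$ takes the quantum momentum map of Step 2 to one for $\star_u$, with Casimir element $G_k(u)$. We restrict to a contractible open subset of the second factor. Then Lemma~\ref{lem:radius} and the naturality in (C) give
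\[
\int_{\gamma_k}\theta(\star_u)=\frac2\hbar\sqrt{G_k(u)+\hbar^2/4}.
\]
The class $\theta(\star_u)$ is defined on all of $L$. So \eqref{eq:homology} implies, for every $u>0$,
\begin{equation}\label{eq:progression}
\sqrt{G_1(u)+\hbar^2/4}-2\sqrt{G_2(u)+\hbar^2/4}+\sqrt{G_3(u)+\hbar^2/4}=0.
\end{equation}

\emph{Step 4: The contradiction.} By \eqref{eq:GH},
\[
\sqrt u\,\sqrt{G_k(u)+\hbar^2/4}=u\sqrt{H_k(u)}+\frac{\hbar^2}{8k}+O(\hbar^3).
\]
All coefficients of the formal series $\sqrt{H_k}$ are smooth at $u=0$. Multiply \eqref{eq:progression} by $\sqrt u$, take the coefficient of $\hbar^2$ and let $u\to0$. We obtain
\[
0=\frac18\Bigl(1-\frac22+\frac13\Bigr)=\frac1{24},
\]
which is absurd. So no star product has a representation on $C$.

Finally, suppose that $\star$ is a constraint star product. By Theorem~\ref{thm:onesided}, $\Van\fh$ is a left or a right ideal. The opposite product with $\hbar$ replaced by $-\hbar$ is again a star product for $\pi$, so we may assume that it is a left ideal. Then $\A\fh/\Van\fh\simeq\Cinf(C)\fh$ is a representation on $C$, which we have just excluded.
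\end{proof}

\begin{corollary}[Failure of constraint formality]
For the constraint manifold \eqref{eq:example} there is no $L_\infty$-morphism $\X^{\bullet+1}_\N\to\HC^{\bullet+1}_\N$ whose linear term on bivector fields has antisymmetric part $\hkr$.
\end{corollary}

\begin{proof}
Such a morphism would map the Maurer--Cartan element $\I\hbar\pi$ to an associative deformation with coefficients in $\HC^2_\N$ and commutator $\I\hbar\{\cdot,\cdot\}+O(\hbar^2)$. A formal deformation of a unital algebra is unital, so $\A_\N\fh$ has a unit $e=1+O(\hbar)$. Being an idempotent congruent to $1$, this element is also the unit of $\A\fh$. Transporting the product along the constraint isomorphism $g\mapsto eg$ gives a constraint star product, in contradiction to Theorem~\ref{thm:counter}.
\end{proof}

\section*{Outlook}

The constraint Hochschild cohomology is now known as a module, and constraint star products need not exist. The following questions are not settled here.
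\begin{itemize}
\item The obstruction in Theorem~\ref{thm:counter} uses the topology of leaves that do not meet $C$. We do not know whether there is an example that is obstructed on every neighbourhood of $C$, or one in which $C$ is a point, as in \cite{Wil07}.
\item The HKR map does not preserve brackets in constraint cohomology. It remains to express the Gerstenhaber bracket and the higher brackets in terms of $\X^\bullet_\N\oplus\Gamma(E^{\bullet-1})$. This would describe all obstructions to constraint star products.
\end{itemize}

\end{document}
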